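\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ts}{\underline{t}_{\Sigma}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kp}{K^{\mathrm{perf}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
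\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\wght}{wght}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Integral Logarithmic Interpretation of Multiple Zeta Values]{Multiple Zeta Values in Tate Algebras as Logarithms of Integral Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each of Pellarin's multiple zeta values is, with no gamma factor, a coordinate of a logarithm of an integral point on a uniformizable Anderson module with integral coefficients. This strengthens a theorem of Gezmi\c{s}. Our modules may have additive subquotients, and we show that integrality cannot in general be achieved without them. We also extend the weight grading of Dirichlet--Goss multiple $L$-values to arbitrary characters, and prove that these values are non-zero and transcendental outside an explicit range of indices.
\end{abstract}

\maketitle

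\section{Introduction}

\subsection{Background}
Let $q$ be a power of a prime $p$. Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$. Let $\CC_\infty$ be the completed algebraic closure of $K_\infty$, with $|\theta|=q$. It contains the algebraic, separable and perfect closures $\oK$, $\Ks$ and $\Kp$ of $K$. We write $A_+$ for the set of monic polynomials.

Anderson and Thakur \cite{AT} showed that $\Gamma_n\zeta_A(n)$, where $\zeta_A(n)=\sum_{a\in A_+}a^{-n}$ and $\Gamma_n\in A$ is a Carlitz factorial, is the last coordinate of a logarithm of an integral point of the $n$-th tensor power of the Carlitz module. Chang and Mishiba \cite{CM} extended this to Thakur's multiple zeta values, and Green and Ngo Dac \cite{GN} later obtained such an extension with smaller $t$-modules defined over $A$. In both works the value is multiplied by a product of factorials.

\subsection{Tate algebras}
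Let $\Sigma\subset\ZZ_{\geq1}$ be finite and let $\TT_\Sigma$ be the Tate algebra over $\CC_\infty$ in the variables $\ts=(t_i)_{i\in\Sigma}$. The series with coefficients in $K_\infty$ form a subring $\TT_\Sigma(K_\infty)$. The automorphism $\tau$ raises coefficients to the $q$-th power and fixes each $t_i$. A \emph{composition array}
\begin{equation}\label{E:array}
\cC=\binom{U_1,\dots,U_r}{s_1,\dots,s_r},\qquad U_j\subset\Sigma,\quad s_j\in\ZZ_{\geq1},
\end{equation}
has depth $r$ and weight $w=\sum s_j$. Pellarin \cite{Pel} attached to it the multiple zeta value
\[
\zeta_C(\cC)=\sum_{\substack{a_1,\dots,a_r\in A_+\\ \deg a_1>\dots>\deg a_r}}\frac{\sigma_{U_1}(a_1)\cdots\sigma_{U_r}(a_r)}{a_1^{s_1}\cdots a_r^{s_r}},\qquad \sigma_U(a)=\prod_{i\in U}a(t_i).
\]
Thakur's values are the case $\Sigma=\emptyset$.

\subsection{Anderson $A[\ts]$-modules}
An Anderson $A[\ts]$-module of dimension $k$ is an $\FF_q[\ts]$-algebra homomorphism $G:A[\ts]\to\Mat_k(\TT_\Sigma)[\tau]$ such that the constant term of $G(\theta)-\theta\Id_k$ is nilpotent. It is \emph{uniformizable} if its exponential $\exp_G:\TT_\Sigma^k\to\TT_\Sigma^k$ is surjective. The basic examples are the modules $C_\alpha^{\otimes n}$, for $\alpha\in\TT_\Sigma$, on which $\theta$ acts by
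\[
(x_1,\dots,x_n)\longmapsto(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+\alpha\tau(x_1)).
\]
We call $G$ \emph{triangular} if $G(\theta)$ is block upper triangular, its diagonal blocks have the form $C_\alpha^{\otimes n}(\theta)$, and its other blocks have no constant term. A diagonal block is \emph{additive} if $\alpha=0$.

Gezmi\c{s} \cite[Thm.~1.14]{Gez} proved that $\Gamma_\cC\zeta_C(\cC)$, for an explicit factor $\Gamma_\cC\in A[\ts]$, is the $w$-th coordinate of a logarithm of a point on a uniformizable Anderson module. That module is triangular without additive blocks, and both it and the point are defined over $\Kp(\ts)$. The question of when the point is integral is raised at the end of \cite[\S4.5]{Gez}. Our main result uses a different module, for which the factor $\Gamma_\cC$, the denominators and the perfect closure all disappear.

\begin{theorem}\label{T:main}
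For every composition array $\cC$ of weight $w$, one can explicitly construct a uniformizable triangular Anderson module $G_\cC$, of some dimension $k$, with $G_\cC(\theta)\in\Mat_k(A[\ts])[\tau]$, a point $v_\cC\in A[\ts]^k$ and a vector $Z_\cC\in\TT_\Sigma(K_\infty)^k$ such that
\begin{itemize}
\item[(i)] the first block has size $w$, and the $w$-th coordinate of $Z_\cC$ is $\zeta_C(\cC)$;
\item[(ii)] $\exp_{G_\cC}(Z_\cC)=v_\cC$.
\end{itemize}
There are no additive blocks if $r=1$, or if $|U_j|<q$ for all $j$. In the latter case $G_\cC(\theta)$ has degree one in $\tau$ and $v_\cC\in\{0,1\}^k$.
\end{theorem}

Letting $\Gamma_\cC$ act on $Z_\cC$ and $v_\cC$ gives back the statement of \cite[Thm.~1.14]{Gez}. One would like to have Theorem \ref{T:main} without additive blocks for every $\cC$. The next result shows that this is possible over the perfect closure, but not integrally, whatever factor is allowed. It also shows that the bound $|U_j|<q$ is sharp.

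\begin{theorem}\label{T:sharp}
\begin{itemize}
\item[(i)] For every $\cC$, assertions (i) and (ii) of Theorem \ref{T:main} can be achieved with a uniformizable triangular module without additive blocks and a point, both defined over $\Kp(\ts)\cap\TT_\Sigma$, and a vector $Z_\cC$ with entries in $\TT_\Sigma$.
\item[(ii)] Let $\Sigma=\{1,\dots,q\}$ and $\cC=\binom{\emptyset,\Sigma}{1,1}$. Let $G$ be any triangular module without additive blocks, say of dimension $k$. Suppose that the last coordinate of some block of $Z\in\TT_\Sigma^k$ is $\Gamma\zeta_C(\cC)$, with $0\neq\Gamma\in\oK[\ts]$. Then $G$ and $\exp_G(Z)$ are not both defined over $\Ks(\ts)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\Sigma=\emptyset$, Im, Kim and Ngo Dac \cite[Thm.~C]{IKN} proved that multiple zeta values and Carlitz multiple polylogarithms at $(1,\dots,1)$ have the same $\FF_q$-span. In that case the gamma factor can also be removed by combining their theorem with \cite{CM}. For $|\Sigma|<q$, Gezmi\c{s} and Pellarin \cite[Thm.~A]{GP} give a related comparison with polylogarithms, and point out that it does not extend to $|\Sigma|\geq q$. Our proof of Theorem \ref{T:main} does not use polylogarithms. We make no attempt to minimize $k$.
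\end{remark}

\subsection{Dirichlet--Goss multiple $L$-values}
Let $\chi_1,\dots,\chi_r:A\to\overline{\FF}_q$ be Dirichlet characters, not necessarily primitive. Replacing $\sigma_{U_j}$ by $\chi_j$ in the definition of $\zeta_C(\cC)$ gives the value $L(\chi_1,\dots,\chi_r;s_1,\dots,s_r)\in\CC_\infty$, of weight $w$. In \cite[Thm.~1.11]{Gez}, transcendence and linear independence in distinct weights are proved under two hypotheses: the characters are products of evaluations at points of $\FF_q$, and the values are non-zero. We remove the first hypothesis, and we remove the second outside a range of indices.

\begin{theorem}\label{T:L}
Let the characters be arbitrary.
\begin{itemize}
\item[(i)] If $\mathfrak L_w$ is the $\oK$-span of the multiple $L$-values of weight $w$, then the sum $\oK+\sum_{w\geq1}\mathfrak L_w$ is direct.
\item[(ii)] The value $L(\chi_1,\dots,\chi_r;s_1,\dots,s_r)$ is non-zero, hence transcendental over $K$, except possibly when some $k$ with $2\leq k\leq r$ satisfies both $\chi_k(c)=c^{s_k}$ for all $c\in\FF_q^\times$ and
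\begin{equation}\label{E:range}
(q-1)(s_1+\dots+s_{k-1})\leq s_k\leq\frac{q^2}{q-1}\,s_{k-1}.
\end{equation}
\end{itemize}
\end{theorem}

For example, if $q\geq3$ and $s_1\geq\dots\geq s_r$, the value is transcendental for all characters. For the characters of modulus $1$, non-vanishing for all indices is due to Thakur \cite{Th}. We have not been able to decide whether a twisted value can vanish in the range \eqref{E:range}. Inequalities of a similar shape appear in the conjectures of Lara Rodr\'iguez and Thakur \cite{LT} on zeta-like values.

\subsection{Outline of the paper}
In \S2 we express all power sums through one triangular recursion with integral coefficients, and prove a convergence lemma for its deformation. In \S3 we attach an Anderson module and a logarithmic identity to any such recursion. Theorems \ref{T:main} and \ref{T:sharp} are proved in \S4. In \S5 we use the recursion to bound the functions interpolating power sums, and prove Theorem \ref{T:L} by counting zeros of entire functions.

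\section{Power Sums}

\subsection{Preliminaries}\label{S:prelim}
We write $\norm{\cdot}$ for the Gauss norm and $f^{(n)}=\tau^n(f)$. Twisting also fixes an additional variable $t$. For $U\subset\Sigma$ put
\begin{gather*}
\alpha_U=\prod_{i\in U}(t_i-\theta),\qquad b_d(U)=\prod_{j=0}^{d-1}\alpha_U^{(j)},\qquad b_d(t_i)=b_d(\{i\}),\\
\ell_d=\prod_{j=1}^d(\theta-\theta^{q^j}),\qquad D_d=\prod_{j=0}^{d-1}(\theta^{q^d}-\theta^{q^j}),\\
\omega_U=\prod_{i\in U}\Big((-\theta)^{\frac1{q-1}}\prod_{j\geq0}(1-t_i/\theta^{q^j})^{-1}\Big),\qquad
\Omega=(-\theta)^{\frac{-q}{q-1}}\prod_{j\geq1}(1-t/\theta^{q^j}).
\end{gather*}
Then $\alpha_U,\omega_U\in\TT_\Sigma^\times$, $\omega_U^{(1)}=\alpha_U\omega_U$ and $\Omega^{(-1)}=(t-\theta)\Omega$.

Let $A_{<d}$ be the set of polynomials of degree less than $d$, and $A_{+,d}$ the set of monic polynomials of degree $d$. For $k\in\ZZ$ put $S_d(U,k)=\sum_{a\in A_{+,d}}\sigma_U(a)a^{-k}$. The Carlitz polynomial
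\[
E_j(y)=\sum_{n=0}^j\frac{y^{q^n}}{D_n\ell_{j-n}^{q^n}}
\]
has kernel $A_{<j}$ and equals $1$ on $A_{+,j}$, and $a\in A$ acts on the Carlitz module by $\sum_jE_j(a)\tau^j$ \cite[Ch.~3]{Goss}. This operator commutes with $\theta+\tau$ and multiplies $\omega_{\{i\}}$ by $a(t_i)$. Hence
\begin{equation}\label{E:carlitz}
E_j-E_j^q=(\theta-\theta^{q^{j+1}})E_{j+1},\qquad a(t_i)=\sum_{j\geq0}E_j(a)b_j(t_i).
\end{equation}

We shall specialize the variables in a way that commutes with $\tau$. Let $\xi\in\overline{\FF}_q^{\,\Sigma}$, $\FF=\FF_q(\xi)$ and $e=[\FF:\FF_q]$. Define
\[
\ev:\TT_\Sigma\to\CC_\infty\otimes_{\FF_q}\FF,\qquad \sum_\mu f_\mu\ts^\mu\mapsto\sum_\mu f_\mu\otimes\xi^\mu,
\]
and let $\tau$ act on the first factor. The \emph{components} $\iota_i(x\otimes c)=xc^{q^i}$, $i\in\ZZ/e\ZZ$, identify the ring $\CC_\infty\otimes\FF$ with $\CC_\infty^e$. They satisfy $\iota_i(\ev f)=f(\xi^{q^i})$ and $\iota_i(\tau x)=\iota_{i-1}(x)^q$. We use the norm $\max_i|\iota_i(x)|$. It is also the largest absolute value of a coordinate of $x$ in an $\FF_q$-basis of $\FF$, and $\tau$ raises these coordinates to the $q$-th power. Finally $\ev(\omega_U)\in(\Ks\otimes\FF)^\times$, because $\omega_U(\xi)^{q^e-1}=b_e(U)(\xi)$, and likewise at the conjugates of $\xi$.

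\subsection{A recursion}
For $k\in\ZZ$ define constants $\gamma(k,k')$ by
\begin{equation}\label{E:gamma}
\sum_{c\in\FF_q}(y+c)^{-k}=\sum_{k'\in\ZZ}\gamma(k,k')(y-y^q)^{-k'}.
\end{equation}
For $k\geq1$ these are the coefficients of the Goss polynomials of $\FF_q$.

\begin{lemma}\label{L:gamma}
The expansion \eqref{E:gamma} exists, with $\gamma(k,k')\in\FF_p$. If $k\geq1$, then $\gamma(k,k)=1$, and $\gamma(k,k')\neq0$ implies $1\leq k'\leq k$. If $k\leq0$, then $\gamma(k,k')\neq0$ implies $k'\leq0$ and $q(1-k')\leq1-k$.
\end{lemma}

\begin{proof}
For $k\geq1$, compare the coefficients of $X^{k-1}$ in
\[
\sum_c\frac1{y+c-X}=\frac1{(y-y^q)-(X-X^q)}.
\]
For $k\leq0$, the left side of \eqref{E:gamma} lies in $\FF_p[y]$ and is invariant under translation by $\FF_q$, so it is a polynomial in $y-y^q$. Its degree in $y$ is at most $-k-(q-1)$, since $\sum_cc^j=0$ for $0\leq j<q-1$.
\end{proof}

A \emph{letter} is a pair $\lambda=(V,k)$ with $V\subset\Sigma$ and $k\in\ZZ$. It is \emph{positive} if $k\geq1$. For another letter $\lambda'=(V',k')$, put $c(\lambda,\lambda')=\gamma(k-|V\setminus V'|,k')$ if $V'\subset V$, and $c(\lambda,\lambda')=0$ otherwise. We draw an arrow $\lambda\to\lambda'$ if $c(\lambda,\lambda')\neq0$. Lemma \ref{L:gamma} gives the following facts.
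\begin{itemize}
\item[(a)] There is a loop at $\lambda$ exactly when $\lambda$ is positive, and then $c(\lambda,\lambda)=1$. Every other arrow lowers $(|V|,|k|)$ lexicographically. Each letter has finitely many successors, so only finitely many letters can be reached from it.
\item[(b)] Successors of a non-positive letter are non-positive. Successors of a positive letter have $k'\leq k$.
\item[(c)] If $\lambda$ is positive and $|V|<q$, then all its successors are positive.
\end{itemize}
Define row-finite matrices $m$, $m_d$ and a column $\cS_d$, indexed by letters, by
\[
m(\lambda,\lambda')=\frac{c(\lambda,\lambda')\,\alpha_{V'}}{(t-\theta^q)^{k'}},\quad m_d=m\,m^{(1)}\cdots m^{(d-1)},\quad \cS_d(\lambda)=\sum_{\lambda'}m_d(\lambda,\lambda').
\]

\begin{lemma}\label{L:coset}
Let $Y\neq A_{<d}$ be a coset of $A_{<d}$ in $\CC_\infty$, and let $\eta$ be the value of $E_d$ on $Y$. Put $N_i(y)=\sum_{j<d}b_j(t_i)E_j(y)$. For $\lambda=(V,k)$ and $\delta\in\{0,1\}$, with the convention $0^0=1$, we have
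\[
\sum_{y\in Y}y^{-k}\prod_{i\in V}\big(N_i(y)+\delta b_d(t_i)\big)=\sum_{\lambda'=(V',k')}m_d(\lambda,\lambda')|_{t=\theta}\;\delta^{|V'|}\eta^{-k'}.
\]
In particular, $\cS_d(V,k)|_{t=\theta}=S_d(V,k)$.
\end{lemma}

\begin{proof}
Put $\nu_{i,d}=\delta$ and $\nu_{i,j}(y)=E_j(y)+(t_i-\theta^{q^j})\nu_{i,j+1}(y)$ for $0\leq j<d$. Then $\nu_{i,j}(y)$ depends only on $y$ modulo $A_{<j}$. Set
\[
T_j(V,k)=\sum_{y\in Y/A_{<j}}E_j(y)^{-k}\prod_{i\in V}\nu_{i,j}(y).
\]
The left side of the formula is $T_0(V,k)$, and $T_d(V,k)=\delta^{|V|}\eta^{-k}$. For $j<d$, the summand of $T_j(V,k)$ equals
\[
\sum_{V'\subset V}\alpha_{V'}^{(j)}\,E_j(y)^{|V\setminus V'|-k}\prod_{i\in V'}\nu_{i,j+1}(y).
\]
On a fibre of $Y/A_{<j}\to Y/A_{<j+1}$, the functions $\nu_{i,j+1}$ and $E_{j+1}$ are constant, while $E_j$ runs through a coset of $\FF_q$. Thus \eqref{E:gamma} and \eqref{E:carlitz} give $T_j=m^{(j)}|_{t=\theta}\,T_{j+1}$, and the formula follows. For the last assertion take $Y=A_{+,d}$ and $\delta=1$, and use \eqref{E:carlitz}.
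\end{proof}

\subsection{Convergence}
Individual entries of $m_d$ can grow very quickly with $d$. The cancellation in $\cS_d$ is visible at $t=\theta$, and we transfer it to the higher Taylor coefficients by means of hyperderivatives in $\theta$.

\begin{lemma}\label{L:conv}
For every letter $\lambda$ and every $n\geq0$, the $n$-th Taylor coefficient of $\cS_d(\lambda)$ at $t=\theta$ lies in $K[\ts]$ and tends to $0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
The first assertion is clear. We restrict all matrices to the finitely many letters that can be reached from $\lambda$. By (a) and (b), the entries of $\cS_d$ at non-positive letters vanish for large $d$. Let a superscript $+$ denote restriction to the positive letters. Fix $h$ with $q^h>n$ and put $f_d=(\cS_d^+)^{(h)}$. Since $\cS_{d+h}=m_h\cS_d^{(h)}$, for large $d$ we have
\begin{equation}\label{E:shift}
\cS_{d+h}^+=m_h^+f_d.
\end{equation}
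At $t=\theta$ the matrix $m_h^+$ is triangular with diagonal entries $b_h(V)/\ell_h^k\in\TT_\Sigma^\times$, so it is invertible. Also $\norm{S_d(V,k)}\leq q^{-d}$ for $k\geq1$. Lemma \ref{L:coset} therefore shows that $f_d|_{t=\theta}\to0$.

Consider the continuous $\FF_q[\ts]$-algebra homomorphism
\[
\TT_\Sigma(K_\infty)\to\TT_\Sigma(K_\infty)[X]/(X^{q^h}),\qquad\theta\mapsto\theta+X.
\]
By the binomial expansion it does not increase norms, and it fixes $\theta^{q^h}$. The entries of $f_d$ are polynomials over $\FF_p$ in $\ts$, $t$, $\theta^{q^h}$ and the $(t-\theta^{q^j})^{-1}$ with $j>h$. So the homomorphism sends $f_d|_{t=\theta}$ to $f_d|_{t=\theta+X}$. Hence the first $q^h$ Taylor coefficients of $f_d$ tend to $0$, and \eqref{E:shift} finishes the proof.
\end{proof}

\section{Triangular Anderson Modules over Tate Algebras}

\subsection{Exponential and logarithm}\label{S:exp}
Let $G$ be triangular. Then $G(\theta)=\sum_{j=0}^sA_j\tau^j$ with $A_0=\theta\Id+N$, where $N$ is nilpotent with entries in $\FF_q$. There is a unique series $\exp_G=\sum\beta_i\tau^i$ with $\beta_0=\Id$ and $G(\theta)\exp_G=\exp_GA_0$. Its coefficients are determined by
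\[
(\theta^{q^i}-\theta)\beta_i+\beta_iN-N\beta_i=\sum_{j=1}^sA_j\beta_{i-j}^{(j)},
\]
where $\beta_i=0$ for $i<0$. Thus $\norm{\beta_i}\leq c\,q^{-q^i}\max_{1\leq j\leq s}\norm{\beta_{i-j}}^{q^j}$ for $i\geq1$ and a constant $c$. It follows that $\norm{\beta_i}^{1/q^i}\to0$, so $\exp_G$ converges everywhere. Its formal inverse $\log_G$ is the unique series with constant term $\Id$ such that $A_0\log_G=\log_GG(\theta)$.

Suppose that in each diagonal block $C_\alpha^{\otimes n}$, the element $\alpha$ is either $0$ or a product of elements $\alpha_V$. Then $G$ is uniformizable. Indeed, $\exp_G$ is block triangular, so it suffices to treat one block. If $\alpha=0$, the exponential is the identity. Otherwise, multiplication by the corresponding product of the $\omega_V$ identifies $C_\alpha^{\otimes n}$ with $C_1^{\otimes n}$, whose exponential is surjective on $\TT_\Sigma^n$ by \cite[\S3.2]{Gez}.

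\subsection{The module attached to a recursion}
The following construction adapts Anderson's passage from dual $t$-motives to $t$-modules, together with the description of logarithms and Stark units in \cite{ANT} and \cite{GN}. Here the matrix need not be invertible, and $\tau^{-1}$ is never applied.

Let $R\subset\TT_\Sigma$ be an $A[\ts]$-subalgebra with $\tau(R)\subset R$. Let $\mathcal X$ be a finite totally ordered set, and let $n_x\geq0$, for $x\in\mathcal X$, be integers with sum $k$. Let $B\in\Mat_{\mathcal X}(R[t])$ be upper triangular, with $B(x,x)\in R$ for all $x$, and $B(x,x)=0$ whenever $n_x=0$. Put
\[
\Delta=\operatorname{diag}\big((t-\theta)^{n_x}\big),\qquad M=B\,(\Delta^{(1)})^{-1},\qquad M_d=MM^{(1)}\cdots M^{(d-1)}.
\]
For a column $f=(f_x)$ of functions regular at $t=\theta$, let $[f]$ be the column of their Taylor polynomials of degree less than $n_x$. We identify such columns with elements of $\TT_\Sigma^k$ by listing, for each $x$, the coefficients of $(t-\theta)^{n_x-1},\dots,t-\theta,1$.

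\begin{proposition}\label{P:module}
There is a triangular module $G$, with coefficients in $R$ and diagonal blocks $C_{B(x,x)}^{\otimes n_x}$ for $n_x>0$, which has the following property. If $g\in R[t]^{\mathcal X}$ and $Z_d=[M_dg^{(d)}]$ tends to $0$, then $\exp_G\big(\sum_{d\geq0}Z_d\big)\in R^k$.
\end{proposition}

\begin{proof}
For $f\in\TT_\Sigma[t]^{\mathcal X}$, write $f=[f]+\Delta\tilde f$ and put $\varphi(f)=B\tilde f^{(1)}$. The map $\varphi$ is $\tau$-semilinear over $\TT_\Sigma$ and preserves $R[t]^{\mathcal X}$. Moreover $\varphi^i(f)=0$ for large $i$. Indeed, once the entries after $x$ vanish, $\varphi$ either kills the $x$-entry or lowers its degree.

Define $A_i\in\Mat_k(R)$ by $A_iv^{(i)}=[\varphi^i(tv)]$ for $v\in\TT_\Sigma^k$, and put $G(\theta)=\sum_iA_i\tau^i$. Then $A_0[f]=[tf]$. Suppose that $v$ is supported at $x$, with first coordinate $v_1$ there. Then $\varphi(tv)$ is $v_1^{(1)}$ times column $x$ of $B$, and $\varphi^i(tv)$ is supported before $x$ for $i\geq2$. So $G$ is triangular with the stated blocks.

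Put $\Lambda_d(f)=[M_df^{(d)}]$. For $v\in\TT_\Sigma^k$ we can write $\Lambda_d(v)=P_dv^{(d)}$, with $P_d\in\Mat_k(\TT_\Sigma)$ and $P_0=\Id$. As $M\Delta^{(1)}=B$, we have $\Lambda_d(f)=\Lambda_d([f])+\Lambda_{d-1}(\varphi f)$ for $d\geq1$. By induction,
\begin{equation}\label{E:lambda}
\Lambda_d(f)=\sum_{i=0}^dP_{d-i}\,[\varphi^if]^{(d-i)},
\end{equation}
where on the right the twist is applied to the coordinate vector. Taking $f=tv$ gives $A_0P_d=\sum_iP_{d-i}A_i^{(d-i)}$. Hence $\sum P_d\tau^d=\log_G$.

Now take $f=g$ in \eqref{E:lambda}. Since $\exp_G\log_G=\Id$, we obtain
\[
\sum_{j+d=n}\beta_jZ_d^{(j)}=[\varphi^ng]\qquad(n\geq0).
\]
The terms $\beta_jZ_d^{(j)}$ tend to $0$ as $j+d\to\infty$, because $Z_d\to0$ and $\norm{\beta_j}^{1/q^j}\to0$. We may therefore sum over $n$ and rearrange, which gives
\begin{equation}\label{E:point}
\exp_G\Big(\sum_{d\geq0}Z_d\Big)=\sum_{n\geq0}[\varphi^ng].
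\end{equation}
The right side is a finite sum of elements of $R^k$.
\end{proof}

\section{The Anderson $A[\ts]$-Module $G_\cC$}

\subsection{The construction}
A \emph{word} is a tuple $x=(\lambda_1,\dots,\lambda_\rho)$ of letters $\lambda_j=(V_j,k_j)$, with $\rho\geq1$. It is \emph{positive} if all its letters are positive, so positive words are the same as composition arrays. Put
\[
\wght(x)=\sum_jk_j,\qquad n_x=\max(\wght(x),0),\qquad\alpha_x=\prod_j\alpha_{V_j}.
\]
If a word $y=(\lambda_1',\dots,\lambda'_{\rho'})$ has length $\rho'\in\{\rho,\rho-1\}$, put $c(x,y)=\prod_{j\leq\rho'}c(\lambda_j,\lambda_j')$. Otherwise put $c(x,y)=0$. Again we draw an arrow $x\to y$ if $c(x,y)\neq0$.

Let $\mathcal X$ consist of $\cC$ and all the words that can be reached from it. By (a), this set is finite and the only cycles are loops. We order it so that $x\to y$ implies $x\leq y$. Then $\cC$ comes first. Define
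\[
B(x,y)=c(x,y)\,\alpha_y\,(t-\theta^q)^{n_y-\wght(y)}\in A[\ts][t].
\]
The entry $B(x,x)$ is $\alpha_x$ if $x$ is positive, and $0$ otherwise. Let $G_\cC$ be the module given by Proposition \ref{P:module} with $R=A[\ts]$. It is uniformizable by \S\ref{S:exp}. Finally, let $g_x=1$ if $x$ has length one, and $g_x=0$ otherwise.

\subsection{Proof of Theorem \ref{T:main}}
Extend $\cS_d$ to words by
\[
\cS_d(x)=\cS_d(\lambda_1)\sum_{d>d_2>\dots>d_\rho\geq0}\cS_{d_2}(\lambda_2)\cdots\cS_{d_\rho}(\lambda_\rho).
\]
Then $\cS_0(x)=g_x$. For $d\geq1$ we claim that
\[
\cS_d(x)=\sum_y\frac{c(x,y)\,\alpha_y}{(t-\theta^q)^{\wght(y)}}\,\cS_{d-1}(y)^{(1)}=\sum_yM(x,y)\,\cS_{d-1}(y)^{(1)}.
\]
To see this, apply $\cS_n(\lambda)=\sum_{\lambda'}m(\lambda,\lambda')\cS_{n-1}(\lambda')^{(1)}$ to every factor with index $n\geq1$. The terms in which all indices are positive give the words $y$ of length $\rho$. In the remaining terms $\rho\geq2$ and only the last index is $0$. They give the words of length $\rho-1$, since $\cS_0(\lambda_\rho)=1$. This proves the claim, and so
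\begin{equation}\label{E:words}
M_d\,g^{(d)}=(\cS_d(x))_{x\in\mathcal X}.
\end{equation}

By Lemma \ref{L:conv}, each Taylor coefficient of $\cS_d(\lambda_1)$ at $\theta$ tends to $0$. By the same lemma and the ultrametric inequality, each Taylor coefficient of the sum multiplying it is bounded independently of $d$. Hence each Taylor coefficient of $\cS_d(x)$ tends to $0$, and Proposition \ref{P:module} applies. We put
\[
Z_\cC=\sum_{d\geq0}[M_dg^{(d)}]\in\TT_\Sigma(K_\infty)^k,\qquad v_\cC=\sum_{n\geq0}[\varphi^ng]\in A[\ts]^k.
\]
Assertion (ii) is \eqref{E:point}. The first block has size $n_\cC=w$, and its last coordinate is $\sum_d\cS_d(\cC)|_{t=\theta}$. By Lemma \ref{L:coset} this is $\zeta_C(\cC)$, which proves (i).

If $r=1$, then non-positive words have $n_x=0$ and contribute no block. If $|U_j|<q$ for all $j$, then by (c) all words in $\mathcal X$ are positive. In that case $B$ does not involve $t$ and every $n_x\geq1$, so $\varphi^2(tv)=0$ and $\varphi g=0$. This gives the remaining assertions. \qed

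\begin{example}\label{Ex:one}
For $\cC=\binom{\{1\}}{2}$ we obtain
\[
G_\cC(\theta)=\begin{bmatrix}\theta&1&0\\(t_1-\theta)\tau&\theta&\tau\\0&0&\theta+\tau\end{bmatrix},\qquad
\exp_{G_\cC}\begin{pmatrix}*\\ \zeta_C(\cC)\\ \zeta_A(1)\end{pmatrix}=\begin{pmatrix}0\\1\\1\end{pmatrix}.
\]
\end{example}

\begin{example}\label{Ex:two}
Let $|\Sigma|=q$ and $\cC=\binom{\emptyset,\Sigma}{1,1}$. The successors of $(\Sigma,1)$ are itself and $(\emptyset,0)$, the latter with coefficient $-1$. Hence
\[
G_\cC(\theta)=\begin{bmatrix}\theta&1&0&0\\ \alpha_\Sigma\tau&\theta&-\tau&\tau\\0&0&\theta&\tau\\0&0&0&\theta+\tau\end{bmatrix},\qquad v_\cC=\begin{pmatrix}0\\0\\0\\1\end{pmatrix},
\]
and the third coordinate forms an additive block. Moreover $S_d(\emptyset,1)=1/\ell_d$, and $S_d(\Sigma,1)=b_d(\Sigma)/\ell_d-b_{d-1}(\Sigma)/\ell_{d-1}$ for $d\geq1$. Therefore
\begin{equation}\label{E:example}
\zeta_C(\cC)=\sum_{d\geq1}\frac{b_{d-1}(\Sigma)}{\ell_d\ell_{d-1}}.
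\end{equation}
\end{example}

\subsection{Proof of Theorem \ref{T:sharp}(i)}
The ring $R=\Kp(\ts)\cap\TT_\Sigma$ is stable under $\tau^{\pm1}$ and contains every $\alpha_x^{-1}$. Let $x\in\mathcal X$ be positive, and let $y$ be a non-positive word that can be reached from $x$. By (b) we have $n_y<n_x$. Write $e_{xy}$ for the matrix unit and put
\[
u=\big(B(x,y)/\alpha_x\big)^{(-1)},\qquad Y=\Id+u\,(t-\theta)^{n_x-n_y}e_{xy}.
\]
Replace $M$ by $YM(Y^{(1)})^{-1}$ and $g$ by $Yg$. This multiplies \eqref{E:words} by the fixed polynomial matrix $Y$, which is the identity at $t=\theta$. So the Taylor coefficients still tend to $0$, and the values at $\theta$ are unchanged.

The matrix $B$ is replaced by $YB(\Id-u^{(1)}e_{xy})\in\Mat_{\mathcal X}(R[t])$. Its $(x,y)$-entry is $0$, because $B(y,y)=0$. The only other entries that change lie in row $x$ to the right of $y$, or in column $y$ above $x$. It remains true that an entry $(x',y')$ vanishes unless $y'$ can be reached from $x'$.

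We perform this operation for all such pairs, taking $x$ in decreasing order and, for each $x$, taking $y$ in increasing order. At the end, $B(x,y)=0$ whenever $x$ is positive and $y$ is not. We can then delete the non-positive words without changing the entries of $M_dg^{(d)}$ at positive words. Proposition \ref{P:module} and \S\ref{S:exp} complete the proof. \qed

\subsection{Proof of Theorem \ref{T:sharp}(ii)}
We use Yu's sub-$t$-module theorem \cite[Thm.~0.1]{Yu} in the following form. Let $G'$ be an abelian $t$-module over $\oK$, and suppose that $\exp_{G'}(Z')\in G'(\oK)$. Then the smallest subspace of $\Lie G'$ which is defined over $\oK$, is stable under the action of $A$ and contains $Z'$ is $\Lie H$, for a connected reduced sub-$t$-module $H$. For $t$-motives we refer to \cite{And}.

Suppose that $G$ and $v=\exp_G(Z)$ are defined over $\Ks(\ts)$. We compare them with an inseparable point having a logarithm with the same coordinate.

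\textit{Step 1: specialization.} Consider the product of $\Gamma$, of $t_1-t_2$, of the denominators occurring in $G(\theta)$ and $v$, and of the numerators of the parameters $\alpha$ of the diagonal blocks. It divides a non-zero element of $K[\ts]$. So we can choose $\xi\in\overline{\FF}_q^{\,\Sigma}$ such that it vanishes at no conjugate of $\xi$. Applying $\ev$ and choosing a basis of $\FF$, we obtain a $t$-module $G_1$ of dimension $ke$ over $\Ks$, and a point $v_1=\exp_{G_1}(\ev Z)\in G_1(\Ks)$. A block $C_\alpha^{\otimes n}$ contributes the $t$-motive $\Ks[t]^e$, on whose basis $\tau$ acts by the matrix of $\ev(\alpha)^{-1}(t-\theta)^n$. Hence the $t$-motive of $G_1$ is free of finite rank over $\Ks[t]$, and $G_1$ is abelian.

Next apply Proposition \ref{P:module} with $R=\TT_\Sigma$, a single index $x$, $n_x=2$, $B=1$ and $g=(t-\theta)\omega_\Sigma^{(-1)}$. Here $\norm{Z_d}\leq q^{(2q-q^{d+1})/(q-1)}\to0$. By \eqref{E:point} and \eqref{E:example}, the point $(\omega_\Sigma^{(-1)},0)$ of $C_1^{\otimes2}$ has a logarithm $Z'$ with last coordinate $\omega_\Sigma\zeta_C(\cC)$. Let $v_2$ be the image of this point under $\ev$ in $G_2=(C_1^{\otimes2})^e$. Since $\xi_1\neq\xi_2$, the element $\prod_{i=1}^q(\xi_i-\theta^{1/q})$ is not a polynomial in $\theta$. Hence
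\[
\omega_\Sigma^{(-1)}(\xi)=\omega_\Sigma(\xi)\Big/\prod_{i=1}^q(\xi_i-\theta^{1/q})
\]
is inseparable over $K$, and $v_2\notin G_2(\Ks)$.

Let $j$ be the index with $Z_j=\Gamma\zeta_C(\cC)$. The equation $\ev(\omega_\Sigma)z_j=\ev(\Gamma)z_2'$ defines a subspace of $\Lie(G_1\times G_2)$ over $\oK$ which contains $(\ev Z,\ev Z')$. It is stable under $A$, because both coordinates are last in their blocks. Yu's theorem gives a sub-$t$-module $H$ whose Lie algebra lies in this subspace, with $(v_1,v_2)\in H(\oK)$. As $\ev(\Gamma)$ is a unit,
\begin{equation}\label{E:lie}
\Lie H\cap\Lie G_2\subset\{z_2'=0\}.
\end{equation}

\textit{Step 2: descent.} Let $\cM=\cM_1\oplus\cM_2$ be the $t$-motive of $G_1\times G_2$ over $\oK$, that is, the module of its $\FF_q$-linear functions. Let $\cN\subset\cM$ consist of the functions vanishing on $H$. The $\oK[t]$-torsion of $\cM/\cN$ is finite-dimensional and $\tau$-stable. Its elements therefore take finitely many values on the connected group $H$, and so vanish. Thus $\cM/\cN$ is free, and $\cN=\cM\cap W$ with $W=\cN\otimes_{\oK[t]}\oK(t)$.

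In a basis of $\cM$ defined over $\Ks$, the matrix $\Theta$ of $\tau$ is invertible over $\Ks(t)$. We have $W^{(1)}\Theta\subset W$, with equality by dimension. So if $W$ is defined over $(\Ks)^{1/q^n}(t)$ with $n\geq1$, it is also defined over $(\Ks)^{1/q^{n-1}}(t)$. It follows that $W$, and hence $\cN$, is defined over $\Ks$.

\textit{Step 3: the contradiction.} The module $T=\cM/(\cM_1+\cN)$ is a quotient of $\cM_2$, so $\tau T=(t-\theta)^2T$. On the other hand, $T/\tau T$ is dual to $\Lie H\cap\Lie G_2$, so it is killed by $t-\theta$, by \eqref{E:lie}. Hence $(t-\theta)T=(t-\theta)^2T$, and $T$ is a torsion $\oK[t]$-module.

The image of $\cM_1$ in $\cM/\cN$ therefore has full rank. Let $a(t)$ be the monic determinant of this inclusion. On both modules the determinant of $\tau$ is a non-zero constant times a power of $t-\theta$, so $a^{(1)}/a$ has the same form. Comparing degrees and leading coefficients gives $a^{(1)}=a$, that is, $a\in\FF_q[t]$.

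We have $a\cM_2\subset\cM_1+\cN$, and by Step 2 this inclusion holds over $\Ks$. Apply it to the coordinate functions of $G_2$ and evaluate at $(v_1,v_2)$. This shows that $G_2(a(\theta))v_2\in G_2(\Ks)$. The morphism $G_2(a(\theta))$ is \'etale, so $v_2\in G_2(\Ks)$. This contradicts Step 1. \qed

\section{Applications to Dirichlet--Goss Multiple $L$-Values}

A Dirichlet character with values in $\overline{\FF}_q$ factors through the radical of its modulus, so it is a product of evaluation maps, possibly with repetitions. Thus we can choose disjoint sets $U_j$ and a point $\xi$ with $\chi_j(a)=\prod_{i\in U_j}a(\xi_i)$ for all $j$. Then $L(\chi_1,\dots,\chi_r;s_1,\dots,s_r)=\iota_0(\ev\zeta_C(\cC))$.

\subsection{Interpolation of power sums}
For $f=\sum f_nt^n$ put $\norm f_\rho=\max_n\norm{f_n}\rho^n$. We use $\rho=1$ and $\rho=q$, and extend these norms multiplicatively to rational functions. Interpolation formulas as in (i) below are due to Anderson and Thakur \cite{AT} for $U=\emptyset$, and to Demeslay, building on work of Angl\`es, Pellarin and Tavares Ribeiro, in general (see \cite[\S2.2]{Gez}). We need the additional estimate (iii). It comes from combining Lemma \ref{L:coset} with generating functions of the kind used in \cite{AT} and \cite{Per}.

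\begin{proposition}\label{P:Q}
For $U\subset\Sigma$ and $s\geq1$, there are a rational function $Q(t)$, an integer $l\geq0$ and a polynomial $\kappa\in\FF_q[\ts][t]$, monic in $t$, such that
\begin{itemize}
\item[(i)] $S_d(U,s)=b_d(U)\,\ell_d^{-s}\,Q^{(d)}(\theta)$ for all $d\geq0$;
\item[(ii)] $\kappa\,\omega_UQ\in\omega_U^{(-l)}\,\FF_q[\theta^{1/q^l},\ts,t]$;
\item[(iii)] $\norm Q_q\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $d$, put $y=\ell_dX$ with $X\in\CC_\infty$ small, and let $N_i$ be as in Lemma \ref{L:coset}. For $a\in A_{+,d}$ we have $a(t_i)=b_d(t_i)+N_i(y)+N_i(a-y)$. Expanding $\sum_a\sigma_U(a)/(a-y)$ gives
\begin{equation}\label{E:gen}
\sum_{s\geq1}\frac{\ell_d^sS_d(U,s)}{b_d(U)}X^{s-1}=\sum_{V\subset U}J_V\prod_{i\in U\setminus V}\Big(1+\frac{N_i(y)}{b_d(t_i)}\Big),
\end{equation}
where
\[
J_V=\frac{\ell_d}{b_d(V)}\sum_{a\in A_{+,d}}\frac{\prod_{i\in V}N_i(a-y)}{a-y}.
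\]
We interpolate each ingredient of the right side. Put
\[
\epsilon_n=\prod_{j=1}^n\frac{t^{q^n}-\theta^{q^j}}{t^{q^n}-t^{q^{j-1}}},\qquad \epsilon_{n,i}=\epsilon_n\,\frac{t^{q^n}-\theta}{t_i-t^{q^n}}.
\]
These functions satisfy $\norm{\cdot}_q=1$, and
\[
E_d(y)=\sum_{n\geq0}\epsilon_n^{(d)}(\theta)X^{q^n},\qquad\frac{N_i(y)}{b_d(t_i)}=\sum_{n\geq0}\epsilon_{n,i}^{(d)}(\theta)X^{q^n}.
\]
The first formula is immediate from the definition of $E_d$. For the second, let $E_{j,n}$ be the coefficient of $y^{q^n}$ in $E_j$. Then $E_{j+1,n}(\theta^{q^n}-\theta^{q^{j+1}})=E_{j,n}$, and induction on $d$ gives
\[
\sum_{j<d}b_j(t_i)E_{j,n}=b_d(t_i)E_{d,n}\,\frac{\theta^{q^n}-\theta^{q^d}}{t_i-\theta^{q^n}}.
\]

We compute $J_V$ by Lemma \ref{L:coset}, with $Y=A_{+,d}-y$, $\eta=1-E_d(y)$ and $\delta=0$. First, $J_\emptyset=\eta^{-1}$. If $V\neq\emptyset$, a contributing path stays for some time at $\lambda_0=(V_0,k_0)=(V,1)$. It then follows a sequence $\pi$ of non-positive letters $\lambda_j=(V_j,k_j)$, $1\leq j\leq h$, with $V_h=\emptyset$. There are finitely many such sequences for $V\subset U$, and we let $l$ bound their lengths. Put
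\[
Q_\pi=\prod_{j=1}^hc(\lambda_{j-1},\lambda_j)\,\frac{(t-\theta^{q^{j-h}})^{1-k_j}}{\alpha_{V\setminus V_j}^{(j-h-1)}}.
\]
Then $J_V=\sum_\pi Q_\pi^{(d)}(\theta)\,\eta^{-k_h}$. The sequences with $h>d$ may be included in this sum, since their factor with $j=h-d$ vanishes.

Lemma \ref{L:gamma} gives $q(1-k_j)\leq(1-k_{j-1})+|V_{j-1}\setminus V_j|$. So the partial sums $C_j=\sum_{i\leq j}(1-k_i)$ satisfy $C_0=0$ and $qC_j\leq C_{j-1}+|V\setminus V_j|$. Hence
\[
C_h\leq\sum_{j=1}^h|V\setminus V_j|\,q^{j-h-1},
\]
which says exactly that $\norm{Q_\pi}_q\leq1$.

The coefficient of $X^{s-1}$ in \eqref{E:gen} is therefore $Q^{(d)}(\theta)$, where $Q$ is a polynomial over $\FF_p$ in the $\epsilon_n$, $\epsilon_{n,i}$ and $Q_\pi$ that does not depend on $d$. This proves (i) and (iii). Each monomial of $Q$ contains at most one $Q_\pi$, whose denominator divides $\alpha_U^{(-1)}\cdots\alpha_U^{(-l)}=\omega_U/\omega_U^{(-l)}$. Taking for $\kappa$ a common multiple of the other denominators gives (ii).
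\end{proof}

Let $f=\sum f_nt^n\neq0$ be an entire function over $\CC_\infty$. Call $n$ \emph{dominant} if $|f_n|q^n=\norm f_q$. Let $a^-(f)$ and $a^+(f)$ be the values of $|f_n|$ at the smallest and the largest dominant index. Both are multiplicative in $f$. Let $z(f)$ be the number of zeros of $f$ in the disc $|t-\theta|<q$, counted with multiplicity. Then $z(f)=0$ if $|f(\theta)|=\norm f_q$. None of these three quantities changes if we add a function of smaller $\norm\cdot_q$. The theory of Newton polygons gives
\begin{equation}\label{E:newton}
z(f)\leq\log_q\frac{a^-(f)}{a^+(f)},\qquad\norm f_1=a^-(f)\prod_{f(x)=0,\ |x|<q}\max(1,|x|).
\end{equation}
An entire function with coefficients in $\CC_\infty\otimes\FF$ is called \emph{balanced} if all its components have the same non-zero $\norm\cdot_q$. Products of balanced functions are balanced.

\begin{lemma}\label{L:F}
Put $R=\ev(\kappa\,\omega_UQ)\in(\oK\otimes\FF)[t]$ and $F=R\,\Omega^s$. Then $F$ is balanced, $\norm F_1<1$, and $F^{(d)}(\theta)=F(\theta)\ev(S_d(U,s))$ for $d\geq0$. Each component $f$ of $F$ satisfies
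\[
\norm f_q=|f(\theta)|=q^{\deg_t\kappa+\frac{|U|-qs}{q-1}},\qquad z(f)=0,\qquad a^\pm(f)\geq q^{-\frac{qs}{q-1}}.
\]
\end{lemma}

\begin{proof}
Proposition \ref{P:Q}(i) gives $Q(\theta)=1$ and the formula for $F^{(d)}(\theta)$. Since $\norm{\Omega/\Omega(0)-1}_q<1$, part (iii) gives the assertions on $\norm f_q$ and $z(f)$. By (ii), every non-zero coefficient of a component of $R$ has absolute value at least $1$. This gives the bound on $a^\pm(f)$.

Suppose that $\norm F_1\geq1$, and let $n$ be the largest index with $\norm{F_n}=\norm F_1$. For large $d$, the term $F_n^{(d)}\theta^n$ is strictly larger than all the other terms of $F^{(d)}(\theta)$. So $\norm{F^{(d)}(\theta)}\geq1$, which contradicts $S_d(U,s)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:L}}
Let $R_j$ and $F_j$ be the functions of Lemma \ref{L:F} for $(U_j,s_j)$.

\begin{proof}[Proof of (i)]
Consider the Carlitz multiple polylogarithms
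\[
\Li_{(s_1,\dots,s_r)}(u_1,\dots,u_r)=\sum_{d_1>\dots>d_r\geq0}\ \prod_{j=1}^r\frac{u_j^{q^{d_j}}}{\ell_{d_j}^{s_j}}
\]
at points $u_j\in\oK$ with $|u_j|<q^{qs_j/(q-1)}$. Chang \cite[Thm.~3.4.5 and \S5.4]{Ch14} proved that $\oK$ and the $\oK$-spans of these values in the various weights form a direct sum.

Write $R_j=\sum_{n,\varepsilon}(u_{j,n,\varepsilon}\otimes\varepsilon)t^n$, where $\varepsilon$ runs through an $\FF_q$-basis of $\FF$. Since $\norm{F_j}_1<1$, we have $|u_{j,n,\varepsilon}|<q^{qs_j/(q-1)}$. By Lemma \ref{L:F},
\[
\sum_{a\in A_{+,d}}\frac{\chi_j(a)}{a^{s_j}}=\frac1{\iota_0(R_j(\theta))}\sum_{n,\varepsilon}\varepsilon\,\theta^n\,\frac{u_{j,n,\varepsilon}^{q^d}}{\ell_d^{s_j}}.
\]
So every multiple $L$-value is a $\oK$-linear combination of such polylogarithms of the same weight.
\end{proof}

For (ii) we use Chang's refinement \cite[Thm.~1.2]{Ch09} of the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}, with $q^e$ in place of $q$. Let $\psi$ be a column of entire functions with $\psi^{(-e)}=\Phi\psi$, where $\Phi$ has entries in $\oK[t]$ and $\det\Phi$ vanishes neither at $0$ nor at any $\theta^{q^{-en}}$ with $n\geq1$. Then every $\oK$-linear relation among the entries of $\psi(\theta)$ is the specialization of a $\oK[t]$-linear relation among the entries of $\psi$. Step 1 below follows the pattern of arguments in \cite{Ch14} and \cite{CPY}.

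\begin{proof}[Proof of (ii)]
Suppose that the value is zero. We shall find an index $k$ as in the statement. We repeatedly use the inequality $\norm{f^{(1)}}_\rho\leq\norm f_1^{q-1}\norm f_\rho$.

\textit{Step 1: a difference system.} Define entire functions $\cL_0=1$ and
\[
\cL_j=\sum_{d_1>\dots>d_j\geq0}F_1^{(d_1)}\cdots F_j^{(d_j)}\qquad(1\leq j\leq r).
\]
Then $\iota_0(\cL_r(\theta))=0$ and
\begin{equation}\label{E:Lrec}
\cL_j=\cL_j^{(1)}+F_j\cL_{j-1}^{(1)}.
\end{equation}
The column $\psi=(\Omega^{s_{j+1}+\dots+s_r}\cL_j)_{0\leq j\leq r}$ therefore satisfies $\psi^{(-1)}=\Phi\psi$, with $\Phi$ triangular over $(\oK\otimes\FF)[t]$ and powers of $t-\theta$ on the diagonal. Iterating $e$ times and applying $\iota_0$ gives a system whose determinant vanishes only at the points $\theta^{q^{-i}}$ with $0\leq i<e$. By the criterion, the entries of $\iota_0(\psi)$ are linearly dependent over $\oK[t]$. So the entries of $\psi$ satisfy a non-trivial relation over the product of fields $\mathcal K=\oK(t)\otimes\FF$.

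Let $k$ be minimal such that $\psi_0,\dots,\psi_k$ satisfy such a relation. Clearly $k\geq1$. With $w_j=s_j+\dots+s_k$ and $w_{k+1}=0$, these relations take the form
\begin{equation}\label{E:rel}
\sum_{j=0}^kH_{j+1}\cL_j=0,\qquad H_j=P_j\,\Omega^{w_j},\quad P_j\in\mathcal K.
\end{equation}
By minimality, a relation is determined by $P_{k+1}$. Substituting \eqref{E:Lrec} and applying $\tau^{-1}$ produces another relation, with coefficients
\[
P'_{k+1}=P_{k+1}^{(-1)},\qquad P_j'=(t-\theta)^{w_j}(P_j+R_jP_{j+1})^{(-1)}\quad(1\leq j\leq k).
\]
So the possible $P_{k+1}$ form a non-zero ideal of $\mathcal K$ that is stable under $\tau^{-1}$. Since $\tau$ permutes the factors of $\mathcal K$ cyclically, we may take $P_{k+1}=1$. Then $P_j'=P_j$ for all $j$.

Let $b\in\oK[t]$ be the monic least common denominator of the $P_j$. The equalities $P_j=P_j'$ show that $b$ divides $b^{(-1)}$, so $b\in\FF_q[t]$. After multiplying the relation by $b$, all the $P_j$ are polynomials, $H_{k+1}=b$, and
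\begin{equation}\label{E:H}
P_j=(t-\theta)^{w_j}(P_j+R_jP_{j+1})^{(-1)},\qquad H_j^{(1)}=H_j+F_jH_{j+1}
\end{equation}
for $1\leq j\leq k$. In particular, $H_j$ vanishes at $\theta$ to order at least $w_j$. If $k\geq2$, the first equation for $j=k-1$ then shows that $H_{k-1}$ vanishes at $\theta^{1/q}$ to order at least $s_k$.

\textit{Step 2: dominant terms.} The entire functions fixed by $\tau$ are the elements of $\FF[t]$. By \eqref{E:H} and descending induction on $j$, we have $\norm{H_j}_1\leq1$ and
\begin{equation}\label{E:Hsum}
H_j=c_j-F_jH_{j+1}-\sum_{d\geq1}(F_jH_{j+1})^{(d)},\qquad c_j\in\FF[t].
\end{equation}
If $F_jH_{j+1}\neq0$, the last sum has smaller $\norm\cdot_q$ than $F_jH_{j+1}$. Note also that $\norm{c_j}_q=\norm{c_j(\theta)}$, and that $c_j$ is zero or balanced.

Take $j=k$ and evaluate \eqref{E:Hsum} at $\theta$. By Lemma \ref{L:F} we get $\norm{c_k}_q=\norm{bF_k}_q$. The left side is an integral power of $q$, so $|U_k|\equiv s_k\pmod{q-1}$. This is the required condition on $\chi_k$.

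In each component, the only dominant coefficient of $c_k$ has absolute value $1$, while all the coefficients of $bF_k$ have absolute value less than $1$. So the dominant indices of $bF_k$ are larger than that of $c_k$, and there is no cancellation. Thus $H_k$ is balanced, and $h_k=\iota_0(H_k)$ satisfies
\begin{equation}\label{E:hk}
a^-(h_k)=1,\qquad a^+(h_k)\geq q^{-qs_k/(q-1)}.
\end{equation}
This rules out $k=1$, since \eqref{E:rel} would then give $\norm{H_1}_1=\norm{b\cL_1}_1<1$.

Now let $j<k$ and suppose that $H_{j+1}$ is balanced. Both $H_j$ and $H_{j+1}$ vanish at $\theta$, so \eqref{E:Hsum} gives $\norm{c_j}_q<\norm{F_jH_{j+1}}_q$. Hence $\norm{H_j+F_jH_{j+1}}_q<\norm{F_jH_{j+1}}_q$, and $H_j$ is balanced too. By Lemma \ref{L:F}, the functions $h_j=\iota_0(H_j)$ satisfy
\[
z(h_j)=z(h_{j+1}),\qquad a^-(h_j)\geq q^{-qs_j/(q-1)}a^-(h_{j+1})\qquad(1\leq j<k).
\]

\textit{Step 3: counting zeros.} By \eqref{E:newton} and \eqref{E:hk},
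\[
s_1+\dots+s_k\leq z(h_1)=z(h_k)\leq\frac{qs_k}{q-1}.
\]
This is the first inequality in \eqref{E:range}. Finally, apply the second formula in \eqref{E:newton} to $h_{k-1}$, and use its zero at $\theta^{1/q}$. We obtain
\[
1\geq\norm{h_{k-1}}_1\geq q^{-qs_{k-1}/(q-1)}\,q^{s_k/q},
\]
which is the second inequality in \eqref{E:range}. A non-zero value is transcendental by (i).
\end{proof}

\end{document}
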